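\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
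\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Obstructions on symmetric affine cubic surfaces]{The integral Brauer--Manin obstruction on symmetric affine cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification} 14G12 (primary), 11D25, 14F22 (secondary).}

\begin{abstract}
We prove that, for a monic cubic $f\in\Z[u]$, the surface $f(u_1)+f(u_2)+f(u_3)=n$ has no integral Brauer--Manin obstruction for any integer $n$. This fails already for leading coefficient $2$. For an arbitrary cubic $f$ we show that any obstruction is given by one explicit quaternion algebra, and we determine which denominators of the ratio of the two top coefficients of $f$ permit an obstruction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every integer $n\not\equiv\pm4\pmod 9$ is expected to be a sum of three integral cubes \cite{HB92}. Colliot-Th\'el\`ene and Wittenberg \cite[Thm 4.1]{CTW12} supported this expectation by proving that the equation $u_1^3+u_2^3+u_3^3=n$ never has an integral Brauer--Manin obstruction in the sense of \cite{CTX09}. Other affine cubic surfaces do have such obstructions, see \cite{LMU} for diagonal examples and \cite{Alf} for a non-diagonal one. We consider the surfaces
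\[
\cU_n:\ f(u_1)+f(u_2)+f(u_3)=n\ \subset\A^3_\Z,\qquad f=c_3u^3+c_2u^2+c_1u+c_0\in\Z[u],\quad c_3\neq0 .
\]
Uppal \cite[Thm 1.1]{Upp} proved that if $f$ is monic, then at most finitely many $\cU_n$ are obstructed. Apart from the translates of $u^3$, which reduce to \cite{CTW12}, the method is to show that the Brauer group is constant outside a finite set of $n$ depending on $f$. For the tetrahedral numbers every $n$ is treated in \cite[\S9]{Upp}. We know of no earlier result on the remaining values of $n$ for general $f$, and we show that none of them is obstructed.

\begin{theorem}\label{thm:monic}
If $f\in\Z[u]$ is a monic cubic, then for every $n\in\Z$ the surface $\cU_n$ has no integral Brauer--Manin obstruction.
\end{theorem}

One cannot simply drop the word ``monic''. We will see that there is an obstruction on
\begin{equation}\label{eq:example}
\sum_{i=1}^3\bigl(2u_i^3+3u_i^2+324u_i\bigr)=-160 .
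\end{equation}
Theorem \ref{thm:monic} is contained in the case $N=1$ of the following sharp statement.

\begin{theorem}\label{thm:sharp}
For a positive integer $N$ the following are equivalent.
\begin{enumerate}
\item Every prime factor of $N$ splits in $\Q(\sqrt{-6})$, i.e.\ is $1,5,7$ or $11$ modulo $24$.
\item For every cubic $f\in\Z[u]$ with $Nc_2/c_3\in\Z$ and every $n\in\Z$, the surface $\cU_n$ has no integral Brauer--Manin obstruction.
\end{enumerate}
\end{theorem}

After clearing denominators, the case $N=1$ also covers the polynomials giving the octahedral, dodecahedral and icosahedral numbers. We deduce (2) from a criterion valid for all $f$ and $n$. With $x_i=u_i+c_2/(3c_3)$ and $s=x_1+x_2+x_3$, the generic fibre of $\cU_n$ becomes
\begin{equation}\label{eq:U}
U:\ x_1^3+x_2^3+x_3^3+as=m\qquad(a,m\in\Q).
\end{equation}
To a non-zero rational root $D$ of
\begin{equation}\label{eq:D}
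D(D-2a)^2=m^2+\tfrac43a^3
\end{equation}
we attach the quaternion algebra
\[
\cA_D=\left(D,\ \frac{as^2-3ms+8aD-6D^2-3a^2}{3D}-(x_1+x_3)(x_2+x_3)\right).
\]

\begin{theorem}\label{thm:criterion}
Let $f\in\Z[u]$ be any cubic and suppose $\cU_n$ is everywhere locally soluble. Then $\cU_n$ has an integral Brauer--Manin obstruction if and only if
\begin{enumerate}
\item $U$ is smooth, $a\ne0$ and the least real root $D$ of \eqref{eq:D} is rational, and
\item the invariant of $\cA_D$ is constant on $U(\R)$ and on each $\cU_n(\Z_p)$, and these constants sum to $1/2$.
\end{enumerate}
For each $f$ this happens for only finitely many $n\in\Z$.
\end{theorem}

These results concern the obstruction only; they do not assert that integral points exist.

Section \ref{sec:prelim} sets up notation and constructs local points. Sections \ref{sec:compact} and \ref{sec:affine} find generators for the Brauer groups of the compactification and of $U$. In Section \ref{sec:local} we evaluate these generators. Section \ref{sec:main} proves Theorems \ref{thm:monic} and \ref{thm:criterion} and one half of Theorem \ref{thm:sharp}. The counter-examples of Section \ref{sec:examples} give the other half. No machine computation is used.

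\section{Preliminaries}\label{sec:prelim}
\subsection{Integral Brauer--Manin obstruction}
Write $\Br Y=\HH^2_{\text{\'et}}(Y,\mathbb G_m)$, and put $V_p=\cU_n(\Z_p)$ and $V_\infty=U(\R)$. There is an \emph{integral Brauer--Manin obstruction} if $\prod_{p\le\infty}V_p$ is non-empty but contains no $(P_p)$ with $\sum_p\inv_p\beta(P_p)=0$ for all $\beta\in\Br U$.

We use the following facts from \cite{CTS21}, in characteristic zero. Evaluation at local points is locally constant, and Brauer classes on $\A^1$ or $\PP^1$ are constant. On a regular integral scheme, a class of invertible order over the function field extends if its residues in codimension one vanish (purity). If a smooth cubic surface $Y/k$ contains a $k$-line, then it is a conic bundle, so $\Br Y/\Br k$ is killed by $2$ \cite[Cor 11.3.5]{CTS21}. We also need the following.

\begin{lemma}[{\cite[\S5]{Bri15}}]\label{lem:tame}
Let $p\ne3$, let $\cY$ be a smooth $\Z_p$-scheme and let $\beta\in\Br(\cY_{\Q_p})[3]$. The residue of $\beta$ lies in $\HH^1(\cY_{\F_p},\Z/3)$, and its value at the reduction of $P\in\cY(\Z_p)$ determines $\inv_p\beta(P)$.
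\end{lemma}

\subsection{Normal form}
\begin{notation}
Put $\phi(x)=x^3+ax$, $g=\phi-m$ and $\ell_i=s-x_i$. Then \eqref{eq:U} reads
\begin{equation}\label{eq:CS}
3\ell_1\ell_2\ell_3=g(s).
\end{equation}
Let $X\subset\PP^3$ be the closure of $U$ and let $E=\{x_0=0\}$ be the Fermat cubic at infinity. Let $P_i\in E$ be the point $x_i=s=0$. Let $\tau$ exchange $x_1$ and $x_2$, and let $\sigma$ permute $x_1,x_2,x_3$ cyclically. Set
\[
\Delta=-4a^3-27m^2,\qquad\delta=m^2+\tfrac43a^3 .
\]
As $\Delta+3\delta=-24m^2$, these are never both positive. Let $\theta_1,\theta_2,\theta_3$ be the roots of $g$, put $\eta_1=\theta_3-\theta_2$, $\eta_2=\theta_1-\theta_3$, $\eta_3=\theta_2-\theta_1$, and let
\[
h(x)=\prod_i(x+\eta_i)-9ax=x^3-6ax+\eta_1\eta_2\eta_3 .
\]
The discriminants of $g$ and $h$ are $\Delta=(\eta_1\eta_2\eta_3)^2$ and $729\delta$. The valuation $v$ on $\bar\Q_p$ satisfies $v(p)=1$.
\end{notation}

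In characteristic other than $2$ and $3$, the singular points of $X$ are the affine points with all $x_i=\pm\rho$, where $a=-3\rho^2$. They occur for $m=\pm2\rho^3$ and $m=\pm6\rho^3$. Hence $X$, or equivalently $U$, is smooth exactly when $\Delta\delta\neq0$. In characteristic $2$ it is smooth if $m\ne0$.

A \emph{ball} is a coset of some $p^j\Z_p$ in $\Q_p$. We have $V_p=U(\Q_p)\cap\cB_p^3$ for the ball $\cB_p=c_2/(3c_3)+\Z_p$. To \emph{rescale} by $\rho$ is to replace $(x_i,a,m,D,\cB_p)$ by $(x_i/\rho,a/\rho^2,m/\rho^3,D/\rho^2,\rho^{-1}\cB_p)$. This does not change $\cA_D$. In local arguments we rescale freely by elements of the local field.

\subsection{Finding $\Z_p$-points}
\begin{lemma}\label{lem:smoothpt}
If $p\ge5$, $a\in\Z_p^*$ and $m\in\Z_p$, then \eqref{eq:U} has a smooth point modulo $p$.
\end{lemma}
\begin{proof}
The set $\phi(\F_p)$ has at least $p/3$ elements, and it has odd size since $\phi$ is odd. So $3\#\phi(\F_p)\ge p+2$, and the Cauchy--Davenport theorem gives a solution. If $\phi'(x_1)=0$, replace $x_1$ by $-2x_1$; we have $\phi(-2x_1)=\phi(x_1)$ and $\phi'(-2x_1)\neq0$.
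\end{proof}

Call a point \emph{primitive} if $\min_i v(x_i)=0$.

\begin{lemma}\label{lem:cone}
Suppose $a,m\in3p\Z_p$.
\begin{enumerate}
\item If $V_p$ contains a primitive point, then $\cB_p\supset\Z_p$.
\item Let $p=3$, $b\in\Z_3$, $b'\in3\Z_3$ and $w\in\Z_3^*$. Then $U$ has a point in $\Z_3^3$ with $x_3=b\ell_3+b'$ and $x_1-x_2=w$. In particular, $(\ell_1,\ell_2)$ can be any pair of units with $3\mid\ell_1+\ell_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\sum x_i^3\in3p\Z_p$, the $x_i$ are not all congruent modulo $p$.

(2) With $\ell_3=3y$ the equation is
\[
y=\frac4{9w^2}\Bigl(m-\tfrac{27}4y^3-3ay-\phi(3by+b')\Bigr).
\]
The right side lies in $\Z_3[y]$ and is constant modulo $3$, so Hensel's lemma applies. For $b=-1/2$ we get $(\ell_1,\ell_2)=(b'-w/2,\,b'+w/2)$.
\end{proof}

\begin{lemma}\label{lem:fixed}
If $V_3\ne\emptyset$, then either $V_3$ has a point fixed by $\tau$, or after rescaling by a power of $3$ we have $a,m\in9\Z_3$ and $\cB_3\supset\Z_3$.
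\end{lemma}
\begin{proof}
Take a point of $V_3$. We may assume its coordinates are not all equal. Parametrise the smallest ball $\cB'$ containing them by $y\in\Z_3$. The equation becomes $\sum\psi(y_i)=t$, where $\psi=e_3y^3+e_2y^2+e_1y\in\Z_3[y]$ has a unit coefficient, and our $y_i$ are not all congruent modulo $3$.

Suppose $e_1$ or $e_2$ is a unit, so that $\psi'$ has at most one zero in $\F_3$. It suffices to find a smooth solution of $2\psi(y)+\psi(y')\equiv t\pmod 3$, and any solution with $y\not\equiv y'$ is smooth. If two of the $y_i$ are congruent we have one. Otherwise $t\equiv2e_2$. If $e_2\equiv0$ take $y=y'=0$. If not, $\psi$ is non-constant on $\F_3$, so $\psi(y')-\psi(y)$ takes both values $\pm1$.

Suppose $3$ divides $e_1$ and $e_2$. Then $0\in\cB'$, and after rescaling $\cB'=\Z_3$ and $3\mid a$. Now
\[
\phi(x+3y)\equiv\phi(x)+9(x^2+a/3)y\pmod{27}.
\]
So $m\equiv k\phi(1)\pmod 9$ with $|k|\le2$, and by symmetry we may take $k\geq0$. Moreover $\phi(x+3\Z_3)=\phi(x)+9\Z_3$ whenever $x^2+a/3$ is a unit, which holds for $x=0$ or for $x=1$. Hence there is a $\tau$-fixed point congruent to $(0,0,1)$ if $k=1$, and to $(1,1,0)$ if $k=2$. If $k=0$ there is one congruent to $(0,0,0)$, unless $9$ divides both $a$ and $m$.
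\end{proof}

\begin{lemma}\label{lem:ramified}
Suppose $\Q_p(\theta_1)/\Q_p$ is totally ramified of degree $3$, and cyclic if $p=3$.
\begin{enumerate}
\item If $p=3$, then $j:=v(\eta_i/\theta_1)$ is $\frac13$ or $\frac23$, and $v(a/\theta_1^2)=\min(2j,1)$.
\item If $V_p\neq\emptyset$, then after rescaling $a,m\in3p\Z_p$ and $\cB_p\supset\Z_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ramification is wild, so the ratio of two conjugates is $1$ modulo the maximal ideal. Thus $\eta_1=\theta_3-\theta_2$ gives $j>0$, and $\eta_2-\eta_3=3\theta_1$ gives $j<1$. Finally $a=-\eta_2\eta_3-3\theta_1^2$.

(2) Rescale so that $V_p$ has a primitive point. Then $v(m)\geq\min(0,v(a))$. As $v(m)=3v(\theta_1)$ and $v(a)\ge2v(\theta_1)$, we get $v(\theta_1)\ge0$. If $p\neq3$, the reduction of $g$ is a cube with no quadratic term, so $p$ divides $a$ and $m$.

Let $p=3$. By (1), $v(\theta_1)=\frac13$ would give $v(a)\notin\Z$. If $v(\theta_1)=0$, then $j=\frac23$, $v(a)=1$, and $\Delta$ is a square of valuation $4$. So $4(a/3)^3+m^2\equiv-3\pmod9$, whence $a\equiv-3$ and $m\equiv\pm1\pmod 9$. This is impossible, since $\phi$ then takes only the values $0,\pm2$ modulo $9$. So $v(\theta_1)\geq\frac23$ and $9$ divides $a$ and $m$. In both cases Lemma \ref{lem:cone}(1) finishes the proof.
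\end{proof}

\section{Geometry of the compactification}\label{sec:compact}
In this section $X$ is smooth. Let $G=\Gal(\bar\Q/\Q)$ and let $B\subset\Br X$ be the group of classes vanishing at $P_3$. Then $B\cong\Br X/\Br\Q\cong\HH^1(G,\Pic\bar X)$.

\subsection{The 27 lines}
Equation \eqref{eq:CS} displays nine lines $L_{ij}:\ell_i=0,\ s=\theta_j$, with $P_i\in L_{ij}$. These are the lines used in \cite[\S5]{Upp}. One of them is defined over $\Q(\theta_1)$, so $B$ is killed by $6$.

We now write down the other lines. Given an ordering of the $\theta_i$ and a root $\epsilon$ of the corresponding $h$, put $\alpha_i=(\epsilon+\eta_i)/3$. Then
\[
\sum\alpha_i=\epsilon\neq0,\qquad\sum\alpha_i^3=h(\epsilon)/9=0,\qquad(\theta_1,\theta_2,\theta_3)=(\alpha_2-\alpha_3,\alpha_3-\alpha_1,\alpha_1-\alpha_2).
\]
The three equations
\begin{equation}\label{eq:line}
\epsilon\ell_i=(\epsilon-\alpha_i)(s-\theta_i)\qquad(i=1,2,3)
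\end{equation}
sum to an identity, so they define a line. It lies on $X$ because $3\prod(\epsilon-\alpha_i)=\epsilon^3$, and it meets $E$ at $[\alpha_1:\alpha_2:\alpha_3]$. The line determines the ordering and $\epsilon$, so we obtain all $18$ remaining lines. A transposition of the coordinates transposes the ordering and changes the sign of $\epsilon$. A cyclic permutation shifts the ordering and preserves $\epsilon$.

Fix an ordering and let $\epsilon_j$, $j\in\Z/3$, be the roots of $h$. The six numbers $\pm\epsilon_j$ are distinct. Let $M_{kj}$ be the line given by the ordering $(\theta_{i+k})_i$ and the root $\epsilon_j$. Let $H$ be the hyperplane class, let $\Lambda\subset\Pic\bar X$ be spanned by the $L_{ij}$, and put $W=\Pic\bar X/\Lambda$.

\begin{lemma}\label{lem:pic}
\begin{enumerate}
\item Three lines $M_{kj}$ with distinct $k$ and distinct $j$ are coplanar.
\item The class $w_j\in W$ of $M_{kj}$ is independent of $k$, and $W=\bigoplus_j\Z w_j/\Z(w_1+w_2+w_3)$. The group $G$ permutes the $\pm w_j$ as it permutes the $\pm\epsilon_j$.
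\item $\HH^1(G,\Lambda)$ has odd order.
\end{enumerate}
\end{lemma}
\begin{proof}
On the line \eqref{eq:line} we have $\alpha\times x=(\alpha_1^2,\alpha_2^2,\alpha_3^2)$. By the Pl\"ucker incidence relation, two such lines meet when $\sum(\alpha_i^2\alpha_i'+\alpha_i\alpha_i'^2)=0$, that is, when $\sum(\alpha_i+\alpha_i')^3=0$. For three lines as in (1) we have $\alpha+\alpha'+\alpha''=0$. So they meet pairwise, and are therefore coplanar.

Let $M$ be a line \eqref{eq:line}. The plane through $M$ and $P_3$ is $\tau$-stable and contains some $L_{3j}$. Hence $\tau$ acts on $W$ as $-1$. So does every transposition, and thus $\sigma$ acts trivially. It follows that the $w_j$ are well defined and span $W$, and by (1) their sum is zero. The group $\Lambda$ is spanned by $H,L_{11},L_{12},L_{21},L_{22}$. As $\Pic\bar X$ has rank $7$, there are no further relations, which gives (2).

Finally, $G$ acts on $\Lambda$ through the Galois group of $g$. The transposition of $\theta_1$ and $\theta_2$ permutes the basis just found. After renumbering, $\Lambda$ is thus a permutation module for a Sylow $2$-subgroup, which gives (3).
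\end{proof}

Equation \eqref{eq:D} can be rewritten as
\begin{equation}\label{eq:D2}
(3D-2a)^2(8a-3D)=\Delta .
\end{equation}
Up to the substitution $x=8a-3D$, this is the cubic $f_2$ of \cite[\S5]{Upp}. Its roots are the distinct non-zero numbers
\begin{equation}\label{eq:Dj}
D_j=(8a-\epsilon_j^2)/3=(\epsilon_{j+1}-\epsilon_{j+2})^2/9 .
\end{equation}

\subsection{Classes of order two}
Classes of order two on a cubic surface come from Galois-stable double-sixes \cite{SD93}. Over $\R$, the link between double-sixes and Hermitian determinantal representations is studied in \cite{BK07}. We use an explicit representation of this kind.

Let $a\neq0$ and let $D$ be a root of \eqref{eq:D} in the ground field $k$. Note that $D/\delta$ is a square. If $D$ is a square then $\cA_D=0$, so suppose that it is not. In $k(\sqrt D)$ put
\[
\kappa=\frac{2a-D+m/\sqrt D}{2a},\qquad\zeta=\frac{(2a-3D)\sqrt D-3m}{2a},\qquad y=s+\zeta .
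\]
Using \eqref{eq:D} one finds
\[
\Nm\kappa=\frac a{3D},\qquad\Tr\zeta=-\frac{3m}a,\qquad\Nm\zeta=\frac{8aD-6D^2-3a^2}a,
\]
and that $\Tr(\kappa\zeta^i)$ equals $2-D/a$, $-2m/a$, $(2\Nm\zeta-D)/3$, $mD/a$ for $i=0,1,2,3$ respectively. Hence $\Tr(\kappa y^3)-2s\Nm y=-(D/a)g(s)$, and the Hermitian matrix
\[
\mathcal M=\begin{pmatrix}\ell_1&\kappa y&\kappa\bar y\\ \bar\kappa\bar y&\ell_2&\kappa y\\ \bar\kappa y&\bar\kappa\bar y&\ell_3\end{pmatrix}
\qquad\text{satisfies}\qquad\det\mathcal M=\ell_1\ell_2\ell_3-\tfrac13g(s).
\]
After homogenising, $\mathcal M$ has rank $2$ at every smooth point of $X$, so its adjugate has rank $1$. The diagonal entries of the adjugate are $-q_1,-q_2,-q_3$, where
\[
q_3=\Nm(\kappa y)-\ell_1\ell_2
\]
and $q_1,q_2$ are obtained by symmetry. Each $q_iq_j$ is therefore a norm, and
\[
\cA_D=(D,q_1)=(D,q_2)=(D,q_3).
\]
A Hermitian matrix of rank $1$ has a non-zero diagonal entry. So at a point whose residue field does not contain $\sqrt D$, some $q_i$ is non-zero. Thus $\cA_D\in\Br X$, and $\cA_D(P_3)=0$ because $q_3(0,1,-1,0)=1$.

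We record two formulas. First, $12aD=\Nm(6D\kappa)$ and $12aDq_3=\Sigma^2-D\Pi$, so that
\begin{equation}\label{eq:A2}
\cA_D=(D,\Sigma^2-D\Pi),\qquad\Sigma=2as-3m,\quad\Pi=(3D-2a)^2+12a\ell_1\ell_2 .
\end{equation}
Second, if $a=-3$, put $x_i=1+y_i$, $S=\sum y_i$ and $\nu=m+6$. Then
\begin{gather}
\sum(3y_i^2+y_i^3)=\nu,\qquad D(D+6)^2=\nu(\nu-12),\label{eq:node}\\
q_3=-2(D+6+S+y_3)-(S-y_1)(S-y_2)-\frac{S^2+\nu s}D .\label{eq:q3}
\end{gather}

\begin{lemma}\label{lem:real}
Suppose \eqref{eq:D} has three real roots. Then $\Delta,\delta<0$. The class attached to the least root vanishes on $X(\R)$, and the other two classes take both values on $U(\R)$.
\end{lemma}
\begin{proof}
The discriminant of \eqref{eq:D} is $\Delta\delta$. It is positive, so both factors are negative. After rescaling, $a=-3$ and $0<\nu<4$. The roots then lie in $(-\infty,-6)$, $(-6,-2)$ and $(-2,0)$.

Consider the point $(y_i)=(t,-t,0)$ with $t=\sqrt{\nu/6}$. There $q_3=-2(D+6)+\nu/6-3\nu/D$, which is positive for the least root. For the other roots the invariant at this point is independent of $\nu$ by continuity, so let $\nu\to0$. For the middle root $\nu\sim(D+6)^2/2$, so $q_3<0$. For the largest root $\nu/D\to-3$, so $q_3\to-3$. All three classes vanish at $P_3$, and a smooth real cubic surface has at most two connected components \cite{Seg42}. The lemma follows.
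\end{proof}

\begin{proposition}\label{prop:two}
If $\Delta$ or $\delta$ is a square in $\Q$, in particular if $a=0$, then $B[2]=0$. Otherwise $B[2]$ is generated by the $\cA_D$, where $D$ runs over the rational roots of \eqref{eq:D}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:pic}(3), $B[2]$ injects into $\HH^1(G,W)[2]$, which is the quotient of $(W/2W)^G$ by the image of $W^G$. The non-zero elements of $W/2W$ are the $w_j\equiv w_{j+1}-w_{j+2}$. By \eqref{eq:Dj}, such an element is $G$-fixed exactly when $D_j\in\Q$. In that case, if $\Delta$ is a square then $\epsilon_j\in\Q$ and $w_j\in W^G$. If $\delta$ is a square then $\epsilon_{j+1}-\epsilon_{j+2}\in\Q$, and so $w_{j+1}-w_{j+2}\in W^G$, since the six differences $\pm3\sqrt{D_j}$ are distinct. This proves the first claim.

Now let $D$ be a rational root. By the theory of determinantal representations \cite[\S6]{Bea00}, the cokernel of $\mathcal M$ defines a twisted cubic class $T$, with $T^2=1$ and $T\cdot H=3$, and $q_3$ cuts out the sum of a member of $|T|$ and its conjugate. So $\cA_D$ corresponds to the cocycle on $\Gal(\Q(\sqrt D)/\Q)$ with value $T-H$. Its image in $\HH^1(G,W)[2]$ is represented by the class of $T$ in $W/2W$.

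We claim that this class is non-zero. Conjugation by a constant diagonal matrix over $\bar\Q$ makes the off-diagonal part of $\mathcal M$ circulant, so $\sigma T=T$. Also $1+\sigma+\sigma^2$ maps $\Lambda$ into $\Z H$. So if $T\in\Lambda+2\Pic\bar X$, then $T-H\equiv kH\pmod2$ for some integer $k$. Taking self-intersections gives $-2\equiv3k^2\pmod4$, which is absurd.

This settles the case of at most one rational root. If there are three, then $\Delta<0$, so the $\epsilon_j$ are purely imaginary by \eqref{eq:D2}, and $W^G=0$. Thus each $\cA_D$ is non-zero. Two of them differ by Lemma \ref{lem:real}, so they generate $W/2W$.
\end{proof}

\subsection{Classes of order three}
If $g$ has a rational root then $B[3]=0$. Suppose $g$ is irreducible, with splitting field $K$, and put $F=\Q(\sqrt\Delta)$. Let $\gamma$ generate $\Gal(K/F)$, with $\gamma\theta_i=\theta_{i+1}$, and let $\chi$ be a non-trivial character of this group. We write $(\chi,\psi)$ for the cyclic algebra attached to a function $\psi$.

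\begin{definition}
The surface $X$ has \emph{type I} if $g$ is irreducible and $F=\Q$. It has \emph{type II} if $g$ is irreducible and $h$ is irreducible over $F$ but splits over $K$.
\end{definition}

In type II, $\delta$ is a square in $F$. As $\Delta$ and $\delta$ are not both positive, $F\ne\Q$. Also no $\epsilon_j^2$ is rational. So Proposition \ref{prop:two} gives $B[2]=0$ in both types. In type II a bar denotes conjugation of $F/\Q$.

\begin{proposition}\label{prop:three}
\begin{enumerate}
\item In type I, each class in $B$ is of the form $(\chi,\ell_1^{k_1}\ell_2^{k_2}\ell_3^{k_3})$ up to a constant.
\item In type II there is a polynomial $\lambda=\lambda_0+\lambda_1x_1+\lambda_2x_2+\lambda_3x_3$ over $F$ which cuts out three of the lines $M_{kj}$ and satisfies
\begin{equation}\label{eq:lambda}
\bar\lambda=\lambda\circ\tau,\qquad\lambda_1\lambda_2=e^2+e\lambda_3+\lambda_3^2,\quad\text{where }e=\lambda_1+\lambda_2 .
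\end{equation}
With $\mu=(\lambda\circ\sigma)(\lambda\circ\sigma^2)$, each class in $B$ becomes over $F$ a multiple of $(\chi,\lambda/\bar\lambda)$, and also a multiple of $(\chi,\mu/\bar\mu)$.
\item In all other cases $B[3]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta\in B[3]$. Since $X_K$ contains a line, $\beta_K=0$. Hence $\beta_F=(\chi,\psi)$ with $\operatorname{div}\psi=\Nm_{K/F}Z$ for a divisor $Z$ on $X_K$. Up to constants, $\beta_F$ depends only on the class of $Z$ modulo $(\gamma-1)\Pic X_K$. If $F\ne\Q$, conjugation sends $\chi$ to $-\chi$. Adding $\beta_F$ to its conjugate, as in the proof of \cite[Prop 2.1]{CTW12}, gives
\begin{equation}\label{eq:conj}
2\beta_F=(\chi,\psi/\bar\psi).
\end{equation}

Suppose $X$ is not of type II, and let $W_K$ be the part of $W$ fixed by $\Gal(\bar\Q/K)$. Either $h$ is irreducible over $K$ and $W_K=0$, or $h$ has a root in $F$ and $\gamma$ acts trivially on $W_K$. The image of $Z$ in $W_K$ has norm zero, so it vanishes. Thus we may take $\psi=\prod\ell_i^{k_i}$ up to a constant. This gives (1), and with \eqref{eq:conj} it gives (3).

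In type II, number the roots of $h$ so that $\gamma\epsilon_j=\epsilon_{j+1}$. By Lemma \ref{lem:pic}(1), the three $\gamma$-orbits of lines $M_{kj}$ are plane sections. Let $\iota\in\Gal(K/\Q)$ be an involution. Both $\iota$ and $\tau$ reverse the cyclic order of the $\theta_i$. So $\iota\tau$ is an involution on the set of these three orbits, and it fixes one of them, say $\{M_{jj}\}$ after renumbering. By Hilbert 90, this orbit is cut out by some $\lambda$ with $\bar\lambda=\lambda\circ\tau$.

The points at infinity of the $M_{jj}$ give $\sum_{i=1}^3\lambda_i\eta_{i+j}=-\epsilon_j\sum_{i=1}^3\lambda_i$. Square this and sum over $j$, using $\sum\eta_j^2=-6a$, $\sum\eta_j\eta_{j+1}=3a$ and $\sum\epsilon_j^2=12a$. If $a\neq0$ we obtain
\[
\lambda_1^2+\lambda_2^2+\lambda_3^2+\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3=0,
\]
which is the relation in \eqref{eq:lambda}. If $a=0$, the planes in question are $x_i+\omega x_j=0$ with $\omega^2+\omega+1=0$, and the relation holds again.

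The group $W/(\gamma-1)W\cong\Z/3$ is generated by $M_{11}$, and also by $\sigma M_{11}+\sigma^2M_{11}$. So, up to a constant, we may take $\psi=\lambda^k\prod\ell_i^{k_i}$, or alternatively $\psi=\mu^k\prod\ell_i^{k_i}$. Now apply \eqref{eq:conj}. No constant remains, because $\lambda/\bar\lambda$ and $\mu/\bar\mu$ take the values $-1$ and $1$ at $P_3$.
\end{proof}

\section{Geometry of the affine surfaces}\label{sec:affine}
The surface $X$ is always smooth along $E$. So each $\beta\in\Br U$ has a residue $\partial\beta\in\HH^1(E,\Q/\Z)$.

\begin{lemma}[{\cite[Lemme 3.2]{CTW12}}]\label{lem:CTW}
The classes in $\HH^1(E,\Q/\Z)$ vanishing at $P_3$ form a group of order $3$, and only the zero class vanishes at both $P_3$ and $P_2$.
\end{lemma}

The next lemma is the argument of \cite[Prop 3.1]{CTW12} and \cite[\S7]{Upp}. It does not require $U$ to be smooth.

\begin{lemma}\label{lem:residue}
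If a line on $X$, defined over a field $k\supset\Q$, meets $E$ at $P$, then $\partial\beta(P)=0$ in $\HH^1(k,\Q/\Z)$. Hence $\partial\beta=0$ unless $g$ defines a cyclic cubic field.
\end{lemma}
\begin{proof}
The line is transversal to $E$, and $\beta$ is constant on its affine part. This gives the first claim. If $g$ does not define a cyclic cubic field, it has a root $\theta_j$ for which $\Q(\theta_j)$ is $\Q$ or a non-Galois cubic field. Restriction of characters to this field is injective. Now use the lines $L_{2j}$, $L_{3j}$ and Lemma \ref{lem:CTW}.
\end{proof}

In type I there are new classes. The nine lines $L_{ij}$ do not suffice to exclude a transcendental one, so we also use a line \eqref{eq:line}.

\begin{proposition}\label{prop:affine}
Let $X$ be smooth. In type I, $\Br U/\Br\Q$ is generated by $(\chi,\ell_1)$ and $(\chi,\ell_2)$. In all other cases $\Br U=\Br X$.
\end{proposition}
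\begin{proof}
By Lemma \ref{lem:residue} we need only treat type I. The divisor of $\ell_i$ on $U$ is a norm from $K$, so $(\chi,\ell_i)\in\Br U$. Its residue is $\pm\chi$, and $(\chi,3\ell_1\ell_2\ell_3)=0$ by \eqref{eq:CS}. Let $\beta\in\Br U$. As $K$ splits $\partial\beta(P_3)$, we may subtract a multiple of $(\chi,\ell_1)$ and assume $\partial\beta(P_3)=0$. By Proposition \ref{prop:three}(1) it is enough to prove $\partial\beta=0$. Suppose not.

Let $E'$ be the curve $t^2=1-4z^3$, and define $\pi:E'\to E$ by
\[
[x_1+x_2:x_1-x_2:x_3]=[9z^3:t(z^3+2):3z(z^3-1)].
\]
This is a $3$-isogeny whose fibre over $P_3$ consists of the rational points $\infty$ and $(z,t)=(0,\pm1)$. By Lemma \ref{lem:CTW}, $\partial\beta$ is the class of $\pi$ up to sign. Consider the function
\[
J=\frac s{x_1-x_2},\qquad J\circ\pi=\frac{3zR(z)}{t(z^3+2)},\quad R(z)=z^3+3z^2-1 .
\]
By Lemma \ref{lem:residue}, $P_2$ lifts to $E'(K)$, so $K$ is the splitting field of $R$. As $R(1+y)$ is Eisenstein with discriminant $81$, the prime $3$ is totally ramified in $K$, and the differences of the roots of $R$ have valuation $\frac23$. By Lemma \ref{lem:ramified}(1),
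\[
\frac{h(3\theta_1y-\eta_1)}{27\theta_1^3}=y\Bigl(y-\frac{\theta_3}{\theta_1}\Bigr)\Bigl(y+\frac{\theta_2}{\theta_1}\Bigr)-\frac a{\theta_1^2}\,y+\frac{a\eta_1}{3\theta_1^3}
\]
has integral coefficients and separable reduction $y^3-y+\text{const}$. So $h$ has a root $\epsilon$ with $v(\epsilon)=v(\eta_1)$ in an unramified extension $k$ of $\Q_3(\theta_1)$. The line \eqref{eq:line} is defined over $k$, and $J=\epsilon/\theta_3$ at its point at infinity. By Lemma \ref{lem:residue} there is therefore a point of $E'(k)$ with $v(J)\in\{\frac13,\frac23\}$.

We show that in fact $v(J)\ge1$ on $E'(k)$, using $v(k^*)=\frac13\Z$. This is clear at $\infty$. If $v(z)<0$, then $v(J)=1-v(z)/2$. If $z$ is integral and $z\not\equiv1$, then $t$ and $z^3+2$ are units. If $v(z-1)\geq\frac23$, then $v(t)=\frac12$, which is impossible.

It remains to treat $v(z-1)=\frac13$. Then $v(t^2)\geq1$, so $v(t^2)\ge\frac43$. The right side of
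\[
4R(z)+t^2=3(2z-1)(2z+1)
\]
has valuation $\frac43$, so $v(R(z))\geq\frac43$. Hence $v(z-z_0)\ge\frac23$ for one root $z_0$ of $R$, and so for all three. Thus $v(R(z))\geq2$, and therefore $v(t)=\frac23$ and $v(z^3+2)=v(9-t^2)=\frac43$. This gives $v(J)\geq1$, a contradiction.
\end{proof}

\section{Local invariants}\label{sec:local}
In this section $X$ is smooth.

\subsection{Classes of order three}
At primes other than $3$ we use reduction to a cone, as in \cite[\S4]{CTW12} and \cite{Bri15}.

\begin{proposition}\label{prop:odd}
If $X$ has type I or II, there is no integral Brauer--Manin obstruction.
\end{proposition}
\begin{proof}
We may assume that every $V_p$ is non-empty.

\emph{Type I.} Let $p$ ramify in $K$. By Proposition \ref{prop:affine} it suffices to show that $(\chi,\ell_1)$ and $(\chi,\ell_2)$ take all nine pairs of values on $V_p$. Rescaling changes these classes by constants, so by Lemma \ref{lem:ramified} we may assume $a,m\in3p\Z_p$ and $\cB_p\supset\Z_p$. The map $b\mapsto\inv_p(\chi,b)$ is non-trivial on $\Z_p^*$ and kills $-1$. If $p=3$, Lemma \ref{lem:cone}(2) gives the claim.

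Otherwise $p\equiv1\pmod3$. Given units $b_1,b_2$, put $b_3=1/(24b_1b_2)$. The smooth plane cubic $\sum b_iy_i^3=y_1y_2y_3$ has an $\F_p$-point, and at most one of its coordinates is zero. Then $\ell_i\equiv b_iy_i^3$ is a smooth solution of \eqref{eq:CS} modulo $p$, and it lifts to $V_p$. At the lift, $(\chi,\ell_i)=(\chi,b_i)$ for two indices $i$. The same holds for the third, because $(\chi,3\ell_1\ell_2\ell_3)=0=(\chi,3b_1b_2b_3)$.

\emph{Type II.} Here $\Br U=\Br\Q\oplus B[3]$. For each prime $p$ we find a point of $V_p$ at which $B$ vanishes. If $g$ has a root in $\Q_p$, then $X_{\Q_p}$ contains a line and any point will do. So let $g$ be irreducible over $\Q_p$.

Suppose $p\neq3$ and $\Q_p(\theta_1)$ is unramified. Then $F\subset\Q_p$ and $h$ is also irreducible over $\Q_p$. Rescale so that $v(\theta_1)=0$. An irreducible monic cubic over $\Z_p$ with no quadratic term and unit constant term has irreducible reduction, since its reduction is not a cube. Applying this to $g$ and then to $h$ shows that $m,\Delta,\delta$ are units. So the reduction of $X$ is smooth, hence geometrically simply connected. By Lemma \ref{lem:tame}, $B$ vanishes on $X(\Q_p)$.

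Suppose $p\ne3$ and $\Q_p(\theta_1)$ is ramified. By Lemma \ref{lem:ramified} we may assume that $X$ reduces to a cone and that $V_p$ has a point congruent to $(1,-1,0)$. Its reduction is joined to that of $P_3$ by the affine line $\{[t:1:-1:0]\}$ in the smooth locus. Lemma \ref{lem:tame} shows that $B$ vanishes at this point.

Finally let $p=3$. By Proposition \ref{prop:three}(2), $\tau$ acts on $B$ as $-1$, so $B$ vanishes at $\tau$-fixed points. By Lemma \ref{lem:fixed} we may therefore assume $a,m\in9\Z_3$ and $\cB_3\supset\Z_3$. By \eqref{eq:lambda}, the numbers $\lambda_0,\lambda_3,e$ are rational and $(e,\lambda_3)\neq(0,0)$. Normalise $\lambda$ so that $\min(v(e),v(\lambda_3))=0$. Then $\lambda_1$ and $\lambda_2$ are integral, again by \eqref{eq:lambda}.

We claim that $v(\lambda_0)>0$. Otherwise, eliminating $x_0$ shows that the section $\lambda=0$ is given by a ternary cubic form congruent to $\sum x_i^3$ modulo $9$. Its partial derivatives, divided by $3$, reduce to $x_1^2,x_2^2,x_3^2$. So the section is smooth, whereas it consists of three lines.

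Now we have the identities
\begin{align*}
\lambda+\bar\lambda&=2\lambda_3x_3+e\ell_3+2\lambda_0,\\
\mu-\bar\mu&=(\lambda_2-\lambda_1)(x_1-x_2)\bigl((e-\lambda_3)x_3+\lambda_3\ell_3+\lambda_0\bigr).
\end{align*}
One of $2\lambda_3$ and $e-\lambda_3$ is a unit. Hence there is a plane $x_3=b\ell_3+b'$, with $b\in\Z_3$ and $b'\in3\Z_3$, on which $\lambda=-\bar\lambda$ or $\mu=\bar\mu$. By Lemma \ref{lem:cone}(2) it contains infinitely many points of $V_3$. Each line on $X$ determines a root of $g$, so none is defined over $\Q_3$, and only finitely many of these points lie on lines. At the others $B$ vanishes, by Proposition \ref{prop:three}(2).
\end{proof}

\subsection{Classes of order two}
Let $a\neq0$ and let $D\in\Q_p$ be a root of \eqref{eq:D}.

\begin{lemma}\label{lem:vanish}
Let $P\in X(\Q_p)$. Then $\cA_D(P)=0$ in each of the following cases:
\begin{enumerate}
\item $p=2$ and $a,m\in\Z_2^*$;
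\item $p\ge5$, $a\in\Z_p^*$, $m\in\Z_p$, and $P$ reduces to a smooth point;
\item $p\ge5$, $a\in\Z_p^*$, $m\in\Z_p$, and $(D-2a)(3D-2a)$ is a unit;
\item $p\geq5$, $v(a)<0$, and $P\in\Z_p^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $D$ is a unit congruent to $5$ modulo $8$. The elements $\kappa$ and $\zeta$ have integral trace and norm, and $X$ has smooth reduction. So $\mathcal M$ has rank $2$ modulo $2$ at primitive homogeneous coordinates of $P$. Hence some $q_i$ is a unit there, and so a norm.

For (2) and (3), fix $a$ and regard $m$ and $D$ as variables. Consider the subscheme of $\PP^3\times\A^2$ over $\Z_p$ defined by \eqref{eq:U} and \eqref{eq:D}. It is a flat family of cubic surfaces with isolated singularities over the curve \eqref{eq:D}. Let $\cY$ be its smooth locus over $\Z_p$. A point of codimension one on $\cY$ is a smooth point of its fibre. If $D$ is a unit there, then either $D$ is a square in the residue field or some $q_i$ does not vanish. If $D$ vanishes there, the point is the generic point of a fibre, and $\Sigma^2-D\Pi$ reduces to a non-zero square. In each case $\cA_D$ has trivial residue, so $\cA_D\in\Br\cY$ by purity.

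The $D$-derivative of \eqref{eq:D} is $(D-2a)(3D-2a)$. So in cases (2) and (3) the Jacobian criterion gives $(P,m,D)\in\cY(\Z_p)$. Here we use that the curve \eqref{eq:D} is smooth over $\Z_p$: the critical values of $D(D-2a)^2-\frac43a^3$ are the units $-\frac43a^3$ and $-\frac4{27}a^3$. Thus $\cA_D(P)\in\Br\Z_p=0$.

In case (4) we have $v(m)\ge v(a)$. By \eqref{eq:D} and \eqref{eq:D2}, $v(D)=v(3D-2a)=v(a)$. Hence $\Sigma^2-D\Pi\in-D(3D-2a)^2(1+p\Z_p)$, and \eqref{eq:A2} gives the result.
\end{proof}

\begin{proposition}\label{prop:zero}
Suppose $V_p\neq\emptyset$, and that $c_2/c_3\in\Z_p$ or $p$ splits in $\Q(\sqrt{-6})$. Then $\cA_D$ vanishes at some point of $V_p$.
\end{proposition}
\begin{proof}
We may assume that $D$, and hence $\delta$, is not a square in $\Q_p$.

\emph{Case 1: $p\neq3$ and $0\in\cB_p$.} Rescale so that $\cB_p=\Z_p$. If $g$ has a root $\theta\in\Z_p$, then $(0,0,\theta)\in V_p$ lies on a $\Q_p$-line through $P_3$, and we are done. If $v(a)<0$, then $m/a\in\Z_p$ and Hensel's lemma gives such a root. So we may assume that $a,m\in\Z_p$ and that $g$ is irreducible. Then $3v(a)\geq2v(m)$, and equality holds because $\delta$ is not a square. After rescaling, $a$ and $m$ are units and $\cB_p\supset\Z_p$. Now use Lemma \ref{lem:vanish}(1) if $p=2$, and Lemmas \ref{lem:smoothpt} and \ref{lem:vanish}(2) if $p\geq5$.

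\emph{Case 2: $p\neq3$ and $0\notin\cB_p$.} Then $p\geq5$ and $-6$ is a square modulo $p$. Rescale so that $\cB_p\subset1+p\Z_p$. If $v(a)>0$ then $\delta\equiv9$ is a square, which is excluded. If $v(a)<0$ use Lemma \ref{lem:vanish}(4). If $v(a)=0$, then by Lemma \ref{lem:vanish}(2) we may assume that $(1,1,1)$ is singular modulo $p$. So $a\equiv-3$ and $D(D+6)^2\equiv0$. As $D$ is not a square, $D\equiv0$, and Lemma \ref{lem:vanish}(3) applies.

\emph{Case 3: $p=3$.} As $c_2/c_3\in\Z_3$, the ball $\cB_3$ is stable under multiplication by $1+3\Z_3$. Put $z=6-3D/a$ and $k=z^3-6z^2+36$. Equation \eqref{eq:D} gives $m^2=(-a/3)^3k$ and $\delta=(-a/3)^3(k-36)$. If $v(z)\le0$, then $\delta=m^2(1-36/k)$ is a square. So $v(z)\ge1$, and $k\in36(1+3\Z_3)$ is a square. Thus we can rescale to get $a=-3$, $m\equiv-6\pmod9$ and $D=z-6\in3\Z_3$.

Suppose $V_3\not\subset\Z_3^3$. Applying Lemma \ref{lem:cone} after rescaling, we find that $\cB_3\supset\frac13\Z_3$ and that $V_3$ has a point with $\ell_1=-\ell_2=\frac13$. There $\Pi=(3D+6)^2+4$ is a square, so $\cA_D$ vanishes by \eqref{eq:A2}.

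Suppose $V_3\subset\Z_3^3$. We have $\phi(x)\equiv0,-2,2\pmod9$ for $x\equiv0,1,-1\pmod 3$ respectively. So every point of $V_3$ is congruent to $(1,1,1)$, and $\cB_3\supset1+3\Z_3$. With $y_i=3t_i$, \eqref{eq:node} becomes
\[
\sum(t_i^2+t_i^3)=\nu/27\in\Z_3 ,
\]
and $v(D(D+6)^2)\geq4$. Hence $9\mid D$ or $9\mid D+6$.

If $9\mid D$, lift whichever of $(t_i)=(-1,0,0),(1,0,0),(1,1,0)$ solves the equation modulo $3$. If $9\mid D+6$, then $3\mid\nu/27$, and we lift $(-1,0,-1)$; at this point $9\mid S+y_3$. In both cases $v(S)=1$, and $-S^2/D$ has smaller valuation than the rest of \eqref{eq:q3}. So $\cA_D$ takes the value $(D,-D)=0$.
\end{proof}

\section{Main theorems}\label{sec:main}
\begin{proposition}\label{prop:singular}
If $U$ is singular, there is no integral Brauer--Manin obstruction.
\end{proposition}
\begin{proof}
If $a=0$, then $U$ is a cone. Every local point is joined to the vertex by an affine line, so each class takes the same value there as at the vertex. The invariants therefore sum to zero.

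If $a\neq0$, we may rescale over $\Q$ so that $a=-3$ and $m\in\{-2,-6\}$. The singular points are rational nodes. Let $\tilde X$ and $\tilde U$ be the blow-ups of $X$ and $U$ at the nodes. Projection from a node shows that $\tilde X$ is $\Q$-rational, so $\Br\tilde X=\Br\Q$. As $\Delta\le0$, Lemma \ref{lem:residue} shows that every $\beta\in\Br U$ becomes constant on $\tilde U$. Subtracting this constant, we may assume that $\beta$ vanishes at all local points which lift to $\tilde U$.

If $m=-2$, the exceptional conics have the form $y_1^2+y_2^2-y_3^2=0$, so all local points lift. If $m=-6$, there is one node $O$, with conic $y_1^2+y_2^2+y_3^2=0$. It lifts at all places except $2$ and $\infty$, so $\inv_2\beta(O)+\inv_\infty\beta(O)=0$. Any adelic point becomes orthogonal to $\Br U$ once we choose its real component to be $O$ exactly when its $2$-adic component is $O$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:criterion}}]
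The conditions are clearly sufficient. Conversely, suppose there is an obstruction. By Propositions \ref{prop:singular} and \ref{prop:odd}, $X$ is smooth and not of type I or II. By Propositions \ref{prop:two}, \ref{prop:three} and \ref{prop:affine}, $a\neq0$ and $\Br U/\Br\Q$ is generated by the $\cA_D$ with $D$ rational.

If there is exactly one rational root $D$, then $\cA_D$ obstructs. It is then constant on $U(\R)$, so $D$ is the least real root by Lemma \ref{lem:real}. Suppose there are three rational roots. Let $D$ be the least and $D'$ another. Then $\cA_D$ and $\cA_{D'}$ generate, by the proof of Proposition \ref{prop:two}. By Lemma \ref{lem:real} we can change the real invariant of $\cA_{D'}$ without changing that of $\cA_D$. So again $\cA_D$ alone obstructs. For a class of order $2$, this is equivalent to condition (2).

Now fix $f$ with $a\neq0$. As $n$ runs over $\Z$, the numbers $m$ and the rational roots $D$ have bounded denominators. The curve \eqref{eq:D} has genus one, so Siegel's theorem \cite[IX.3]{Sil09} leaves only finitely many $m$. This last step is the one used in \cite[\S6]{Upp}.
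\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:monic} and of $(1)\Rightarrow(2)$ in Theorem \ref{thm:sharp}}]
By Theorem \ref{thm:criterion}, an obstruction would be given by a single $\cA_D$. This class vanishes at real points near $P_3$. By Proposition \ref{prop:zero} it also vanishes at some point of each $V_p$. So it does not obstruct.
\end{proof}

\section{Counter-examples to the integral Hasse principle}\label{sec:examples}
To finish the proof of Theorem \ref{thm:sharp} we need, for each prime $p$ which does not split in $\Q(\sqrt{-6})$, an obstructed $\cU_n$ with $pc_2/c_3\in\Z$.

\subsection{The prime 2}
\begin{proposition}
The surface \eqref{eq:example} has an integral Brauer--Manin obstruction.
\end{proposition}
\begin{proof}
With $x_i=2u_i+1$ we have $a=645$ and $m=1298$. Then $D=1744=2^4\cdot109$ satisfies \eqref{eq:D}, both sides being $359466304$. The point $(x_i)=(-2,26,-25)$ lies in $V_p$ for all $p\ne2$. We have
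\[
a=3\cdot5\cdot43,\qquad D-2a=2\cdot227,\qquad3D-2a=2\cdot3^3\cdot73,
\]
and $109$ is congruent to $1^2,2^2,18^2,6^2,91^2$ modulo $3,5,43,73,227$ respectively. Together with $D>0$ and Lemma \ref{lem:vanish}(3), this shows that $\cA_D$ vanishes identically at every place other than $2$.

Now work in $\Z_2$. We have $f(u)\equiv0$ or $1\pmod4$ according as $u$ is even or odd, and the same holds for $f(2u)/4$. Hence $u_i=4z_i$, where
\begin{equation}\label{eq:twoadic}
\sum(8z_i^3+3z_i^2+81z_i)=-10 .
\end{equation}
This is soluble by Hensel's lemma. Put $Z=\sum z_i$ and $Y=\frac12\sum_{i<j}(z_i-z_j)^2$. Then \eqref{eq:twoadic} gives $Z^2+9Z+10+2Y\equiv0\pmod{16}$. Set $\Theta_i=109q_i/4$. Substituting, we find
\[
\Theta_3=215Z^2-Z-54709-109\bigl(1+4(Z-z_1)\bigr)\bigl(1+4(Z-z_2)\bigr).
\]
Therefore, modulo $16$,
\[
\Theta_i\equiv7Z^2-5Z-2-4z_i,\qquad\sum\Theta_i\equiv5Z^2-3Z-6\equiv8+6Y .
\]

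If the $z_i$ do not all have the same parity, then $Y$ is odd and each $\Theta_i\equiv2\pmod4$. If they have the same parity, then $4\mid Y$ and each $\Theta_i\equiv0\pmod8$. In that case the $\Theta_i$ are not all divisible by $16$: otherwise the $z_i$ would be congruent modulo $4$, giving $16\mid Y$ and $\sum\Theta_i\equiv8$. So some $q_i$ always has odd valuation. As $109\equiv5\pmod8$, the invariant of $\cA_D$ is $1/2$ on all of $V_2$.
\end{proof}

\subsection{Odd primes}
\begin{proposition}
Let $p=3$, or let $p\geq5$ be a prime modulo which $-6$ is not a square. There are a cubic $f\in\Z[u]$, with $c_2/c_3$ of denominator $p$, and an integer $n$ such that $\cU_n$ has an integral Brauer--Manin obstruction.
\end{proposition}
\begin{proof}
If $p=3$ put $z=-9/2$. Otherwise choose $i,j\geq0$ with $3^j\equiv p\pmod4$ and $3^j<5^ip<3^{j+1}$. This is possible because $\log5/\log9$ is irrational. Put
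\[
z=\frac{4\cdot5^ip}{5^ip-3^j}>6,\qquad\text{so that}\qquad z-4=\frac{4\cdot3^j}{5^ip-3^j}.
\]
In both cases let
\[
k=z^3-6z^2+36,\qquad a=-3k,\qquad m=k^2,\qquad D=k(z-6).
\]
Then \eqref{eq:D} holds, and
\[
D>0,\qquad\delta=m^2(1-36/k),\qquad D-2a=kz,\qquad3D-2a=3k(z-4).
\]
In particular $X$ is smooth and $\cA_D$ vanishes on $U(\R)$. For each prime $l$ we will choose a ball $\cB_l$ such that $V_l=U(\Q_l)\cap\cB_l^3$ is non-empty and $\cA_D$ is constant on it.

First let $l\neq p$. We arrange that $0\in\cB_l$ and that the constant is zero.
\begin{itemize}
\item Suppose $l\in\{2,3\}$ or $v_l(k)<0$. Since $v_l(z)\le0$, either $\delta$ is a square in $\Q_l$, or $l=2$ and $a,m$ are units. So $\cA_D$ vanishes on $X(\Q_l)$. As $U(\Q_l)\ne\emptyset$, any sufficiently large ball will do.
\item Suppose $l\geq5$ and $v_l(k)=0$. Take $\cB_l=\Z_l$, so that $V_l\neq\emptyset$ by Lemma \ref{lem:smoothpt}. Lemma \ref{lem:vanish}(3) applies unless $l$ divides $z$ or $z-4$. In the first case $l=5$ and $D\equiv4$. In the second case $l=17$ and $D\equiv9$. In both, $D$ is a square.
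\item Suppose $l\ge5$ and $v_l(k)>0$. Take $\cB_l=k\Z_l$. Rescaling by $k$ gives $a=-3/k$ and $m=1/k$. Then $g$ has a root $\theta\in\Z_l$, so $(0,0,\theta)\in V_l$, and Lemma \ref{lem:vanish}(4) applies.
\end{itemize}

Now let $l=p$. We have $k=\rho^2$ for some $\rho\in\Z_p$ with $\rho\equiv-6\pmod{p^2}$. Rescaling by $\rho$ gives $a=-3$, $m=\rho$ and $D=z-6$. By \eqref{eq:node}, $\nu\in\frac12z^2(1+p\Z_p)$.

If $p\ge5$, then $v(z)=1$. Take the ball $1+p\Z_p$ in the rescaled coordinates, and write $y_i=zt_i$. Modulo $p$ the equation is $\sum t_i^2\equiv\frac16$, which has the smooth solution $\frac16(1,1,2)$. By \eqref{eq:q3},
\[
q_i/z\equiv-2(1+t_1+t_2+t_3+t_i)\pmod p .
\]
These three expressions vanish together only if every $t_i\equiv-\frac14$, which is not a solution. So some $q_i$ has valuation $1$. As $D\equiv-6$ is a non-residue, the invariant is $1/2$.

If $p=3$, take the ball $4+9\Z_3$ in the rescaled coordinates, and write $y_i=3t_i$ with $t_i\equiv1\pmod 3$. Since $v(\nu)=4$, the point $(1,1,1)$ is a smooth solution of $\sum(t_i^2+t_i^3)=\nu/27$ modulo $3$. On $V_3$ we have $9\mid S$, so \eqref{eq:q3} gives $q_3\equiv-6\equiv D\pmod9$. The value of $\cA_D$ is thus $(D,D)=(D,-1)$, which has invariant $1/2$.

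Return to the original coordinates. Almost all $\cB_l$ equal $\Z_l$, so there are $r\in\Q$ and $b\in\Q^*$ with $\cB_l=r+b\Z_l$ for every $l$. Choose a positive integer $c$ such that $f(u)=c\,\phi(r+bu)$ lies in $\Z[u]$ and $n=cm$ lies in $\Z$. Then $\cU_n(\Z_l)$ is identified with $V_l$, and the invariants of $\cA_D$ sum to $1/2$.

Finally $c_2/c_3=3r/b$. We have $v_l(r/b)\geq0$ for $l\ne p$, while $v_p(r/b)$ is $-1$ if $p\geq5$ and $-2$ if $p=3$. So $c_2/c_3$ has denominator $p$.
\end{proof}

The two propositions of this section prove $(2)\Rightarrow(1)$ in Theorem \ref{thm:sharp}.

\end{document}
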